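# One-sided stochastic monotonicity implies multivariate decay of dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kella and Mandjes proved that, for a stationary stochastically monotone Markov process on the line, the pair $(X_0,X_t)$ decreases with $t$ in the supermodular order. For three or more time points, the corresponding result was known when the time-reversed process is also stochastically monotone. We remove that assumption and prove a stronger inequality between the past and the future. It yields monotone covariances for all increasing path functionals, convexity under a weaker condition than that of Kella and Mandjes, and Ross's second conjecture for stochastically monotone environments. We also prove a converse, answer a question of Leskelä, and solve his characterization problem for three-state chains.

## 1. Known results and new results

### 1.1 Setting

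Let $E\subset\mathbb R$ be a nonempty Borel set, and let $\mathbb T$ be $\mathbb Z_+$ or $\mathbb R_+$. Let $(P_t)_{t\in\mathbb T}$ be a semigroup of Markov kernels on $E$ with $P_0=I$ and invariant law $\pi$. Let $X$ be the two-sided stationary process.

"Increasing" and "decreasing" are meant weakly, and product spaces carry the coordinatewise order. A kernel $P$ is *monotone* if $Pg$ is increasing for every bounded increasing $g$. The process is *monotone* if every $P_t$ is.

A function $h$ on $E^n$ is *supermodular* if $h(x\wedge y)+h(x\vee y)\ge h(x)+h(y)$. A function $H$ on $E^k\times E^l$ has *increasing differences* if
$$H(w';v')-H(w';v)\ge H(w;v')-H(w;v)\qquad(w\le w',\ v\le v').$$
A supermodular function has increasing differences for every split of its variables into two blocks. Increasing differences impose no condition inside a block.

We consider three properties of $X$. Test functions are bounded and Borel; Remark 9 treats unbounded ones.

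- **(B) Bivariate monotonicity.** For supermodular $h$ on $E^2$, $\mathbb E h(X_0,X_t)$ is decreasing in $t\in\mathbb T$.
- **(S) Speed monotonicity** (for $\mathbb T=\mathbb R_+$). For all $t_1,\dots,t_n$ and supermodular $h$, $\mathbb E h(X_{ct_1},\dots,X_{ct_n})$ is decreasing in $c\ge0$.
- **(G) Gap monotonicity.** For all $s_1\le\dots\le s_k\le0\le u_1\le\dots\le u_l$ and all $H$ with increasing differences,
$$\mathbb E\,H(X_{s_1},\dots,X_{s_k};\,X_{t+u_1},\dots,X_{t+u_l})\tag{1}$$
is decreasing in $t\in\mathbb T$.

By enlarging one gap at a time, (G) gives, for supermodular $h$,
$$\mathbb E h(X_{t'_1},\dots,X_{t'_n})\le \mathbb E h(X_{t_1},\dots,X_{t_n})\quad\text{if }t'_{i+1}-t'_i\ge t_{i+1}-t_i\ge0\text{ for all }i.\tag{2}$$
Hence (G) implies (S), and each of them implies (B).

### 1.2 What was known

**Two time points.** Kella and Mandjes [7, Theorem 2] proved that monotone processes satisfy (B). Discrete-time predecessors are due to Daley [4] and to Fang, Hu and Joe [5]. *Condition 1* of [7] requires $P_t(x,(x+y,\infty))$ to be decreasing in $x$ for all $t,y$. Under this additional condition, [7, Theorem 4] shows that $\operatorname{Cov}(f(X_0),X_t)$ is convex for increasing $f$. This extends the result of [3] for reflected Lévy processes.

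**Many time points.** Property (S) and inequality (2) were known for *doubly* monotone processes, meaning that both $X$ and its time reversal are monotone. See Bäuerle and Rolski [2], Hu and Pan [6], and Miyoshi and Rolski [9]. Ansari and Ritter [1] extended the underlying comparison theorem for two Markov chains. It requires monotonicity in opposite time directions, and they show that monotonicity in the same direction cannot be substituted there.

Double monotonicity already fails for basic examples of [7]. Let $X$ be the stationary M/D/1 workload with unit service times. If $0<X_{1/2}<\frac12$, there was no arrival in $(0,\frac12]$, so $X_0>0$. On the other hand, $\mathbb P(X_0=0,\ \frac12<X_{1/2}<1)>0$. Thus $\mathbb P(X_0=0\mid X_{1/2}=x)$ is not decreasing in $x$, and the reversal is not monotone.

**Queues.** Ross [11] conjectured that speeding up a random arrival rate reduces congestion. Bäuerle and Rolski [2] proved this for finite doubly monotone environments. Shmalo [12] recently disproved it for general finite Markov environments.

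Leskelä [8, Problems 2 and 3] asked whether a non-monotone chain can satisfy (S), and asked for a simple characterization of (S). He noted that little is known even for three states. He also raised these questions for the damped kernels $(1-c)I+cP$.

### 1.3 What is new

**Theorem 1 (main theorem).** *Every stationary monotone Markov process satisfies* (G), *and hence* (2). *Moreover,* (1) *is at least the value obtained when the two blocks are made independent.*

The hypothesis on the process is that of [7, Theorem 2]. Since (G) is invariant under time reversal, monotonicity in either one of the two time directions suffices.

**Theorem 2 (path functionals and convexity).** *Let $X$ be stationary and monotone. Let $\Phi,\Psi:E^{\mathbb T}\to[-\infty,\infty]$ be increasing and product-measurable. Suppose that $\Phi_0=\Phi((X_{-s})_{s\in\mathbb T})$ and $\Psi_t=\Psi((X_{t+u})_{u\in\mathbb T})$ are square integrable.*

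*(a) $\operatorname{Cov}(\Phi_0,\Psi_t)$ is nonnegative and decreasing in $t$.*

*(b) Let $g\in L^2(\pi)$ satisfy $P_t|g|(x)<\infty$ for all $t,x$. Suppose that $(I-P_\delta)^jg$ is increasing for all $\delta\in\mathbb T$ and $0\le j\le m$. Put $C(t)=\operatorname{Cov}(\Phi_0,g(X_t))$ and $\Delta_\delta C(t)=C(t+\delta)-C(t)$. Then*
$$(-\Delta_\delta)^jC\ge0\qquad(0\le j\le m+1).$$
*In particular, $C$ is convex if $m\ge1$.*

Nonnegativity in (a) is the classical association property (see, e.g., [10]). The new assertion there is monotonicity in $t$. For $g(x)=x$ and $m=1$, part (b) asks only that the *mean* increment $\mathbb E_xX_\delta-x$ decrease in $x$. Condition 1 asks that the whole law of the increment decrease stochastically.

**Theorem 3 (Ross's second conjecture for monotone environments).**

*(a) Let $X$ be a right-continuous stationary process satisfying* (S), *for instance a monotone Markov process. Let $\lambda:E\to[0,\infty)$ be increasing. Consider a unit-rate single-server queue with Cox arrivals of intensity $\lambda(X_{ct})$. Service times are i.i.d., independent of the arrivals and of $X$, with mean $b\in(0,\infty)$, and $b\,\pi(\lambda)<1$. Let $W_c$ be the stationary workload. Then $\mathbb Ef(W_c)$ is decreasing in $c>0$ for every increasing convex $f\ge0$.*

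*(b) Let $P$ be a monotone kernel with invariant law $\pi$. Let $Y^c$ be the chain with initial law $\pi$ and kernel $(1-c)I+cP$. For every bounded Borel supermodular $h$, $\mathbb Eh(Y^c_0,\dots,Y^c_n)$ is decreasing in $c\in[0,1]$.*

For the converse, restart a continuous-time process from a law $\nu$ at the epochs of an independent Poisson process of rate $r>0$. The resulting *reset process* has semigroup and invariant law
$$P^{r,\nu}_t(x,\cdot)=e^{-rt}P_t(x,\cdot)+\int_0^tre^{-rs}\,\nu P_s\,ds,\qquad \pi^{r,\nu}=\int_0^\infty re^{-rs}\,\nu P_s\,ds .$$

**Theorem 4 (converse).** *Let $(P_t)_{t\ge0}$ be a Markov semigroup on $E$, with or without an invariant law. Suppose that $P_tg(x)$ is separately continuous in $t$ and $x$ for each $g\in C_b(E)$. The following are equivalent:*

1. *$(P_t)$ is monotone.*
2. *All its stationary reset processes satisfy* (G).
3. *All its stationary reset processes satisfy* (B).

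**Theorem 5 (Leskelä's problems).**

*(a) Let $Q=(q_{ij})$ be an irreducible generator on $\{1,2,3\}$. Then* (G), (S) *and* (B) *are equivalent. They hold if and only if the eigenvalues of $Q$ are real, say $0,-\alpha,-\beta$ with $0<\alpha\le\beta$, and*
$$q_{12}q_{23}\ge q_{13}(\alpha-q_{21}-q_{23}),\qquad q_{32}q_{21}\ge q_{31}(\alpha-q_{21}-q_{23}).\tag{3}$$

*(b) There is a reversible three-state chain that is not monotone and satisfies* (G), *hence* (S).

*(c) There is a reversible four-state chain that satisfies* (B) *but not* (S).

Part (b) answers Problem 2 of [8], and part (a) solves Problem 3 for three states. Part (c) shows that Theorem 1 does not follow from the bivariate conclusion of [7]. We do not solve Problem 3 for four or more states.

## 2. Proof of the main theorem

The key step is the following inequality. Its proof alternates the classical single-crossing argument with a commutation, and removes one time point in each round.

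**Proposition 6.** *Let $Y=(Y_0,\dots,Y_k)$ be a Markov chain on $E$ with initial law $\nu$ and monotone kernels $M_1,\dots,M_k$. Let $K$ be any Markov kernel such that $KM_i=M_iK$ for all $i$ and $\nu K\le_{\rm st}\nu$. Then*
$$\mathbb E\big[\varphi(Y_0,\dots,Y_k)\,(Kg-g)(Y_k)\big]\le0\tag{4}$$
*for every bounded Borel increasing $\varphi\ge0$ and every bounded increasing $g$.*

*Proof.* We use induction on $k$. A bounded increasing $g$ is a uniform limit of functions $a_0+\sum_j a_j1_{U_j}$, where the sum is finite, $a_j\ge0$ for $j\ge1$, and the $U_j$ are upper sets of $E$. So at each stage it suffices to treat $g=1_U$ for an upper set $U\ne\emptyset,E$.

Put $u=K1_U-1_U$. Then $u\le0$ on $U$ and $u\ge0$ off $U$. Define
$$\varphi_U(y_0,\dots,y_{k-1})=\inf_{z\in U}\varphi(y_0,\dots,y_{k-1},z).$$
The infimum is a limit along a fixed decreasing sequence in $U$. Hence $\varphi_U$ is Borel, and it is bounded, nonnegative and increasing.

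If $y_k\in U$, then $\varphi\ge\varphi_U$. If $y_k\notin U$, then $y_k$ lies below every point of $U$, so $\varphi\le\varphi_U$. In both cases
$$\varphi(y_0,\dots,y_k)\,u(y_k)\le\varphi_U(y_0,\dots,y_{k-1})\,u(y_k).\tag{5}$$

If $k=0$, then $\varphi_U$ is a nonnegative constant and $\nu(u)\le0$, so (4) follows.

If $k\ge1$, put $\tilde g=M_k1_U$, which is bounded and increasing. Commutation gives $M_ku=K\tilde g-\tilde g$. By (5) and the Markov property,
$$\mathbb E[\varphi(Y)u(Y_k)]\le\mathbb E\big[\varphi_U(Y_0,\dots,Y_{k-1})\,(K\tilde g-\tilde g)(Y_{k-1})\big].$$
The right side is nonpositive by the induction hypothesis. ∎

The next lemma passes from products to general test functions, with no continuity assumption.

**Lemma 7.** *Let $H:E^n\times E\to\mathbb R$ be bounded and Borel with increasing differences. Then $H$ is a uniform limit of functions*
$$a(w)+d(z)+\sum_{j=1}^N\varphi_j(w)1_{U_j}(z),\tag{6}$$
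*where $a,d,\varphi_j$ are bounded and Borel, the $\varphi_j$ are nonnegative and increasing, and the $U_j$ are upper sets.*

*Proof.* Fix $e\in E$. After subtracting $H(w;e)$, we may assume $H(w;e)=0$. Then $w\mapsto H(w;z)$ is increasing for $z\ge e$ and decreasing for $z\le e$.

Choose a decreasing sequence $\ell_p$ and an increasing sequence $r_p$ in $E$, with $\ell_p\le r_p$, such that the intervals $[\ell_p,r_p]$ cover $E$. The limits
$$H_-(z)=\lim_pH(\ell_p,\dots,\ell_p;z),\qquad H_+(z)=\lim_pH(r_p,\dots,r_p;z)$$
exist and are bounded and Borel. Put $H'(w;z)=H(w;z)-H_-(z)$ and $m=H_+-H_-$. Increasing differences give
$$0\le H'(w;z)-H'(w;y)\le m(z)-m(y)\qquad(y\le z).\tag{7}$$
In particular, $m$ is bounded and increasing.

Given $\varepsilon>0$, the nonempty sets $\{i\varepsilon\le m<(i+1)\varepsilon\}$, $i\in\mathbb Z$, form a finite ordered partition $I_0<\dots<I_N$ of $E$. Pick $z_j\in I_j$, and set
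$$\varphi_j(w)=H'(w;z_j)-H'(w;z_{j-1}),\qquad U_j=I_j\cup\dots\cup I_N.$$
Each $\varphi_j$ is nonnegative and increasing. For $z\in I_i$,
$$H'(w;z_0)+\sum_{j=1}^N\varphi_j(w)1_{U_j}(z)=H'(w;z_i).$$
By (7), this differs from $H'(w;z)$ by at most $\varepsilon$. ∎

**Corollary 8.** *In Proposition 6, suppose that $\nu K=\nu$. Let $Z$ have conditional law $K(Y_k,\cdot)$ given $Y$. Then*
$$\mathbb EH(Y;Z)\le\mathbb EH(Y;Y_k)$$
*for every bounded Borel $H$ on $E^{k+1}\times E$ with increasing differences.*

*Proof.* By Lemma 7, we may take $H$ of the form (6). We have $\nu M_1\cdots M_kK=\nu KM_1\cdots M_k=\nu M_1\cdots M_k$, so $Z$ and $Y_k$ have the same law. Thus $a$ and $d$ contribute equally to both sides. Apply (4) to each remaining term. ∎

**Integrating out the future.** Let $V_1,\dots,V_l$ be a chain started from $V_0=z$ with monotone kernels $N_1,\dots,N_l$. If $F$ is bounded, Borel and increasing, then so is
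$$(v_0,\dots,v_{l-1})\mapsto\int F(v_0,\dots,v_{l-1},v)\,N_l(v_{l-1},dv).$$
By iteration, $z\mapsto\mathbb E_zF(V_0,\dots,V_l)$ is increasing. Apply this to $F=H(w';\cdot)-H(w;\cdot)$ with $w\le w'$. It follows that if $H$ has increasing differences on $E^k\times E^l$, then
$$\bar H(w;z)=\mathbb E_zH(w;V_1,\dots,V_l)\tag{8}$$
has increasing differences on $E^k\times E$.

*Proof of Theorem 1.* Let $W=(X_{s_1},\dots,X_{s_k})$ and $\bar H(w;z)=\mathbb E_zH(w;X_{u_1},\dots,X_{u_l})$. By the Markov property, (1) equals $\mathbb E\bar H(W;X_t)$.

The vector $Y=(W,X_t)$ is a Markov chain with initial law $\pi$. Its kernels belong to the semigroup, so they are monotone and commute with $K=P_\delta$. Regard $\bar H$ as a function of $(Y;z)$ that ignores the last coordinate of $Y$. Corollary 8 with $Z=X_{t+\delta}$ gives
$$\mathbb E\bar H(W;X_{t+\delta})\le\mathbb E\bar H(W;X_t),$$
which is (G).

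The kernel $K(x,\cdot)=\pi$ also preserves $\pi$ and commutes with the semigroup. Using it in place of $P_\delta$ gives the comparison with independent blocks. ∎

**Remark 9 (unbounded functions).** The inequalities in (B), (S) and (G) extend to test functions satisfying $|H(x)|\le\sum_ia(x_i)$. Here $a\ge0$ is $\pi$-integrable and bounded on $E\cap[\ell,r]$ for all $\ell,r\in E$.

To see this, take $\ell_p,r_p$ as in Lemma 7. Choose $\ell'_p\le\ell_p$ and $r'_p\ge r_p$ in $E$ with
$$a(\ell'_p)\le1+\inf_{x\le\ell_p}a(x),\qquad a(r'_p)\le1+\inf_{x\ge r_p}a(x).$$
Let $\tau_p(x)=(x\vee\ell'_p)\wedge r'_p$, so that $a\circ\tau_p\le a+1$. Applying $\tau_p$ to every coordinate produces a bounded test function of the same class. Dominated convergence finishes the argument.

**Remark 10 (further consequences and a limitation).**

(i) Under Condition 1, the future block in Theorem 1 may also contain the decrements $X_{t+u_i}-X_{t+u_j}$ for $i<j$. In the quantile coupling of [7, Lemma 1], both the states and these decrements are increasing functions of the starting point. Hence $\bar H$ still has increasing differences, and the proof is unchanged. This is the multivariate form of the first assertion of [7, Theorem 4].

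(ii) Proposition 6 does not need stationarity. Suppose that a monotone process starts from the least point of $E$. Applying (4) to $-X$ shows that, conditionally on any decreasing event of $(X_{s_1},\dots,X_{s_k})$ with positive probability, $X_t$ is stochastically increasing for $t\ge\max_i s_i$.

(iii) The total order used in (5) cannot be replaced by a partial order. Two stationary M/M/1 queues in tandem form a monotone process on $\mathbb Z_+^2$. Yet $\operatorname{Cov}(X^1_0,X^2_t)$ vanishes at $t=0$, and its derivative there is $\mu_1\operatorname{Cov}(X^1_0,1_{\{X_0^1>0\}})>0$, where $\mu_1$ is the first service rate.

## 3. Proof of Theorem 2

(a) First let $\Phi$ and $\Psi$ be bounded and depend on finitely many coordinates. Then $H(w;v)=\Phi(w)\Psi(v)$ has increasing differences, and Theorem 1 gives both assertions.

The law of the shifted future does not depend on $t$. So it remains to approximate an increasing measurable functional in $L^2(\mu)$ by bounded increasing functionals of finitely many coordinates, for a given path law $\mu$. By truncation and decomposition into level sets, it suffices to approximate $1_A$ for a measurable upper set $A$.

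Such a set depends on countably many coordinates, so we regard it as a Borel upper set in $E^{\mathbb N}$. By inner regularity, there is a compact $D\subset A$ with $\mu(A\setminus D)<\varepsilon$. Put
$$A_n=\{x:\ \text{there is }y\in D\text{ with }y_i\le x_i\text{ for all }i\le n\}.$$
Each $A_n$ is a closed upper set depending on $n$ coordinates. By compactness, the $A_n$ decrease to $\{x:x\ge y\text{ for some }y\in D\}$. This set lies between $D$ and $A$. Hence $\mu(A\triangle A_n)<2\varepsilon$ for large $n$.

(b) The function $g_j=(I-P_\delta)^jg$ lies in $L^2(\pi)$. The Markov property gives
$$(-\Delta_\delta)^jC(t)=\operatorname{Cov}(\Phi_0,g_j(X_t)).$$
For $j\le m$, this is nonnegative and decreasing in $t$ by (a). This gives the inequalities up to order $m+1$. If $m\ge1$, then $C$ is decreasing and midpoint convex, hence convex. ∎

**Sharpness for birth–death chains.** Consider an irreducible birth–death chain on $\{0,\dots,N\}$ with generator $Q$ and drift $d(i)=\lambda_i-\mu_i$, where $\mu_0=\lambda_N=0$. Such a chain is monotone. We claim that $\operatorname{Cov}(\Phi_0,X_t)$ is convex for all $\Phi$ as in Theorem 2 *if and only if* $d$ is decreasing.

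If $d$ is decreasing, then $x-\mathbb E_xX_\delta=-\int_0^\delta P_sd(x)\,ds$ is increasing, and (b) applies. Conversely, take $\Phi_0=1_{\{X_0>i\}}$. Detailed balance gives
$$C''(0)=\sum_{j>i}\pi_j(Qd)(j)=\pi_i\lambda_i\big(d(i)-d(i+1)\big),$$
so convexity forces $d(i)\ge d(i+1)$.

By comparison, Condition 1 requires separately that $\lambda_i$ decrease and $\mu_i$ increase [7, Theorem 6].

## 4. Proof of Theorem 3

(a) The passage from (S) to workloads is an idea of Bäuerle and Rolski [2]. We include a proof that covers general $E$.

Let $J$ be a rate-one compound Poisson process, independent of $X$, whose jumps have the service law. Put $\Lambda_c(t)=\int_0^t\lambda(X_{-cs})\,ds$. The stationary workload satisfies
$$W_c\overset{d}=\sup_{t\ge0}\{J(\Lambda_c(t))-t\}.$$
By right-continuity and monotone convergence, it suffices to show that
$$\mathbb Ef\Big(\max_{0\le j\le n}\{J(\Lambda_c(j\tau))-j\tau\}\Big)\tag{9}$$
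decreases in $c$, for all $n$, all $\tau>0$, and all Lipschitz increasing convex $f\ge0$.

Put $\varepsilon=\tau/m$, and replace $\Lambda_c(j\tau)$ in (9) by $\varepsilon\sum_{i=1}^{jm}\lambda(X_{-ci\varepsilon})$. The process $X$ is stationary and continuous in probability. Approximating $\lambda$ in $L^1(\pi)$ by bounded continuous functions therefore shows that $t\mapsto\lambda(X_t)$ is $L^1$-continuous. So the Riemann sums converge in $L^1$ as $m\to\infty$. Since $\mathbb E|J(x)-J(y)|=b|x-y|$, the modified expectations converge to (9).

Let $J_i$ be independent copies of $J$. The modified expectation equals $\mathbb Eh(X_{-c\varepsilon},\dots,X_{-cnm\varepsilon})$, where
$$h(x)=\mathbb E\psi\big((J_i(\varepsilon\lambda(x_i)))_{i\le nm}\big),\qquad \psi(y)=f\Big(\max_{0\le j\le n}\{y_1+\dots+y_{jm}-j\tau\}\Big).$$

Fix $i<i'$ and all other coordinates. Then
$$\psi=f\big(a_0\vee[\,y_i+(a_1\vee(y_{i'}+a_2))\,]\big)$$
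for constants $a_0\ge0$, $a_1\in[-\infty,\infty)$ and $a_2\in\mathbb R$. This has the form $\chi(y_i+\rho(y_{i'}))$ with $\chi$ convex and $\rho$ increasing. So it has increasing differences in $(y_i,y_{i'})$. On a finite product of chains, pairwise increasing differences imply supermodularity [13]. Hence $\psi$ is supermodular.

Increasing coordinatewise substitutions and averaging preserve supermodularity, so $h$ is supermodular. Also $|h(x)|\le\text{const}\cdot(1+\sum_i\lambda(x_i))$. Property (S) and Remark 9 complete the proof.

(b) Allow step $i$ to have its own kernel $M_i=(1-c_i)I+c_iP$. These kernels are monotone and commute with $P$. Fix $i$, and integrate out the steps after step $i$ as in (8), with $N_1=I$. This gives a function $\bar H(y_0,\dots,y_{i-1};y_i)$ with increasing differences.

The expectation of $h$ is affine in $c_i$, with slope
$$\mathbb E\bar H(Y_0,\dots,Y_{i-1};Z)-\mathbb E\bar H(Y_0,\dots,Y_{i-1};Y_{i-1}),$$
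where $Z$ has conditional law $P(Y_{i-1},\cdot)$. By Corollary 8 with $K=P$, the slope is nonpositive. Now increase the $c_i$ one at a time. ∎

## 5. Proof of Theorem 4

The function $P_t^{r,\nu}g$ equals $e^{-rt}P_tg$ plus a constant. So resetting preserves monotonicity, and Theorem 1 gives 1 ⇒ 2. The implication 2 ⇒ 3 is immediate.

Assume 3. Let $f=\arctan$, and let $g$ be bounded, continuous and increasing. For the stationary reset process,
$$\operatorname{Cov}(f(X_0),g(X_t))=e^{-rt}\operatorname{Cov}_{\pi^{r,\nu}}(f,P_tg).$$
This is decreasing in $t$ and tends to $0$, so it is nonnegative.

Fix $t$ and $x<y$, and take $\nu=(\delta_x+\delta_y)/2$. As $r\to\infty$, $\pi^{r,\nu}\to\nu$ weakly. Since $P_tg\in C_b(E)$,
$$0\le\operatorname{Cov}_\nu(f,P_tg)=\tfrac14\big(f(y)-f(x)\big)\big(P_tg(y)-P_tg(x)\big).$$
Bounded continuous increasing functions determine the stochastic order. Hence $P_t$ is monotone. ∎

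## 6. Proof of Theorem 5

### 6.1 Part (a): equivalence of the three properties

Write $p_{ij}(t)=P_t(i,\{j\})$. Apply (B) to products of the increasing functions $1_{\{3\}}$ and $-1_{\{1\}}$. This gives
$$p_{11},\,p_{33}\text{ are decreasing, and }p_{13},\,p_{31}\text{ are increasing.}\tag{10}$$
It suffices to show that (10) implies (G).

*Step 1: the future.* Let $F$ be increasing on $E^l$. Write $F(v)-F(2,\dots,2)=\sum_jD_j$, where
$$D_j(v_j,\dots,v_l)=F(2,\dots,2,v_j,v_{j+1},\dots,v_l)-F(2,\dots,2,2,v_{j+1},\dots,v_l).$$
The term $D_j$ is nonnegative if $v_j=3$, zero if $v_j=2$, and nonpositive if $v_j=1$. Conditioning the $j$th term on $X_{t+u_j}$ gives
$$\mathbb E_xF(X_{t+u_1},\dots,X_{t+u_l})=F(2,\dots,2)+\sum_j\big[a_j\,p_{x3}(t+u_j)-b_j\,p_{x1}(t+u_j)\big],$$
where $a_j,b_j\ge0$ do not depend on $t$. By (10), this expression decreases in $t$ for $x=3$ and increases in $t$ for $x=1$.

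*Step 2: the past.* Let $H$ have increasing differences. Write $H(w;v)=H(2,\dots,2;v)+\sum_iH_i$, where
$$H_i(w_1,\dots,w_i;v)=H(w_1,\dots,w_i,2,\dots,2;v)-H(w_1,\dots,w_{i-1},2,\dots,2;v).$$
As a function of $v$, $H_i$ is increasing if $w_i=3$, zero if $w_i=2$, and decreasing if $w_i=1$.

Condition on $X_{s_1}=w_1,\dots,X_{s_i}=w_i$. The future block is then the chain started from $w_i$ and observed at the times $t+u_j-s_i$. By Step 1, the conditional expectation of $H_i$ decreases in $t$ in all three cases. The expectation of $H(2,\dots,2;\cdot)$ is constant by stationarity. This proves (G).

### 6.2 Part (a): the algebraic criterion

Let $-\alpha,-\beta$ be the nonzero eigenvalues of $Q$, for now possibly complex. By Cayley–Hamilton, $Q(Q+\alpha I)(Q+\beta I)=0$. So each entry of $P'_t=Qe^{tQ}$ solves
$$y''+(\alpha+\beta)y'+\alpha\beta y=0.$$
If the eigenvalues are not real, then $p'_{11}$ is a damped sinusoid, and it is nonzero because $p'_{11}(0)<0$. It therefore changes sign, and (10) fails.

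Now let $0<\alpha\le\beta$, and put $M=Q(Q+\beta I)$. Then $MQ=-\alpha M$, so $P''_t+\beta P'_t=e^{-\alpha t}M$. Solving this equation gives
$$P'_t=e^{-\beta t}\big(Q+\kappa(t)M\big),\qquad\kappa(t)=\int_0^te^{(\beta-\alpha)s}\,ds .$$
The function $\kappa$ ranges over $[0,\infty)$, and the corner entries of $Q$ have the signs required by (10). Therefore (10) is equivalent to
$$M_{13},M_{31}\ge0\quad\text{and}\quad M_{11},M_{33}\le0.\tag{11}$$
Using $\alpha+\beta=-\operatorname{tr}Q$, we find
$$M_{13}=q_{12}q_{23}+q_{13}(q_{11}+q_{33}+\beta)=q_{12}q_{23}-q_{13}(\alpha-q_{21}-q_{23}),$$
and similarly for $M_{31}$. So (3) is the first half of (11).

It remains to show that the first half implies the second. The kernel of $M$ contains the constant vector $\mathbf 1$ and an eigenvector of $Q$ for $-\beta$. Hence $M$ has rank at most one, say $M=vw^{\mathsf T}$. Moreover,
$$\pi M=0,\qquad M\mathbf 1=0,\qquad\operatorname{tr}M=-\alpha(\beta-\alpha)\le0.$$
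Suppose $M_{33}>0$, and choose signs so that $v_3,w_3>0$. From $M_{13},M_{31}\ge0$ we get $v_1,w_1\ge0$. From $\pi v=0$ and $w^{\mathsf T}\mathbf 1=0$ we then get $v_2,w_2<0$. Hence $\operatorname{tr}M=\sum_iv_iw_i>0$, a contradiction. The argument for $M_{11}$ is symmetric. ∎

### 6.3 Part (b)

Take the symmetric generator
$$Q=\begin{pmatrix}-3&1&2\\1&-4&3\\2&3&-5\end{pmatrix}.$$
Since $q_{31}>q_{21}$, we have $p_{31}(t)>p_{21}(t)$ for small $t>0$. So the chain is not monotone, and being reversible, it is not monotone in reversed time either.

The eigenvalues are $0$ and $-6\pm\sqrt3$. Both inequalities in (3) read $3\ge2(2-\sqrt3)$, which is true. ∎

### 6.4 Part (c)

Let $\sigma_t\in\{0,1\}$ flip at rate $1$. Let $\eta_t\in\{0,1\}$ flip at rate $R\sigma_t$, where $R>0$. Put $X=1+\sigma+2\eta$ and $A_t=\int_0^t\sigma_s\,ds$.

The generator is symmetric and irreducible, with $q_{12}=q_{34}=1$ and $q_{24}=R$. So $\pi$ is uniform. Given the path of $\sigma$, the probability that $\eta_t=\eta_s$ is $\frac12(1+e^{-2R(A_t-A_s)})$ for $s\le t$.

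*Property (B) holds.* On a finite grid, a bivariate supermodular function is a sum of functions of one variable and a nonnegative combination of products $1_U(x)1_V(y)$ with $U,V$ upper sets. So we must show that $\mathbb P(X_0\in U,X_t\in V)$ decreases for $U,V\in\{\{4\},\{3,4\},\{2,3,4\}\}$.

By reversibility, this probability is symmetric in $U$ and $V$. When $U=V$, it decreases by the spectral theorem. The three remaining cases require that $\mathbb P_4(\eta_t=1)$ and $\mathbb P_1(\eta_t=0)$ decrease, and that $p_{14}$ increase. The first two have the form $\frac12(1+\mathbb E_xe^{-2RA_t})$, so they decrease.

For the third,
$$p_{14}(t)=\tfrac14(1-e^{-2t})-\tfrac12m(t),\qquad m(t)=\mathbb E_1\big[e^{-2RA_t};\ \sigma_t=1\big].$$
By the Feynman–Kac formula, $m(t)$ is the off-diagonal entry of $e^{-tL}$, where
$$L=\begin{pmatrix}1&-1\\-1&1+2R\end{pmatrix}.$$
The eigenvalues of $L$ are $a=1+R-\sqrt{1+R^2}>0$ and $a'=1+R+\sqrt{1+R^2}>2$. Thus $m(t)=(e^{-at}-e^{-a't})/(a'-a)$, and
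$$m'(t)=e^{-a't}-a\,m(t)\le e^{-2t}.$$
Hence $p'_{14}(t)=\frac12(e^{-2t}-m'(t))\ge0$.

*Property (S) fails for large $R$.* The indicator of an upper orthant is supermodular. So (S) would force
$$\theta_R(c)=\mathbb P(X_0\ge3,\,X_c\ge3,\,X_{2c}=4)=\tfrac18\,\mathbb E\big[(1+e^{-2RA_c})(1+e^{-2R(A_{2c}-A_c)});\ \sigma_{2c}=1\big]$$
to decrease in $c$. For $c>0$, we have $A_{2c}>A_c$ almost surely on $\{\sigma_{2c}=1\}$. Therefore
$$\lim_{R\to\infty}\theta_R(c)=\tfrac18\Big(\tfrac12+\mathbb P(A_c=0,\ \sigma_{2c}=1)\Big)=\frac1{16}+\frac{e^{-c}-e^{-3c}}{32}.$$
The limit is strictly increasing on $(0,\frac12\log3)$, an interval that contains $\frac14$ and $\frac12$. Hence $\theta_R(\frac14)<\theta_R(\frac12)$ for all sufficiently large $R$. ∎
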